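\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\m}{\mathcal}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\E}{\mathbb{E}}

\title[The Complete Intersection Theorem for Permutations]{A Short Proof of the Complete Intersection Theorem for Large Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $\m G\subset S_n$ is $t$-intersecting if every two of its members take the same value on at least $t$ points. Keller, Kupavskii, Lifshitz and Sheinfeld recently found the largest such families for all large $n$ and all $t$, and proved a sharp stability theorem. We give a short proof of both results. The extremal families are Hamming balls in the cube of all subsets of $[n]^2$, and we locate the center of the ball by one greedy decomposition into spheres. The only result we quote is the spread lemma.
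\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A family of sets is \emph{$t$-intersecting} if every two of its members share at least $t$ elements. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that when $n$ is large in terms of $k$, a largest $t$-intersecting family of $k$-subsets of $[n]=\{1,\ldots,n\}$ is obtained by fixing $t$ elements. The Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK} covers all $n,k,t$: for some $r$, it is optimal to take all $k$-sets with at least $t+r$ elements in $[t+2r]$.

The corresponding question for permutations goes back to Deza and Frankl~\cite{DF}. Here $\m G\subset S_n$ is $t$-intersecting if for all $\sigma,\tau\in\m G$ there are at least $t$ points $i$ with $\sigma(i)=\tau(i)$. The natural candidates are the families
\[
\m F_{n,t,r}=\{\sigma\in S_n:\ \sigma(i)=i\text{ for at least $t+r$ points }i\in[t+2r]\},\qquad 0\le r\le \tfrac{n-t}{2},
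\]
and their \emph{double translates} $\tau_1\m F_{n,t,r}\tau_2$, where $\tau_1,\tau_2\in S_n$. Deza and Frankl found the maximum size for $t=1$, and for $n$ large in terms of $n-t$. The extremal families for $t=1$ were identified in~\cite{CK,LM}. Ellis, Friedgut and Pilpel~\cite{EFP} settled the case where $n$ is large in terms of $t$, and proposed a general answer.

\begin{conj}[Ellis, Friedgut and Pilpel]\label{conj}
For all $1\le t\le n$, each $t$-intersecting family of maximum size in $S_n$ is a double translate of some $\m F_{n,t,r}$.
\end{conj}

For large $n$, the known range then grew in several stages. Ellis and Lifshitz~\cite{EL} reached $t\le c\log n/\log\log n$. Kupavskii and Zakharov~\cite{KZ} introduced spread approximations and reached $t\le cn/\log^2 n$. Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS} reached $t\le cn$ by hypercontractivity; see Wen and Lv~\cite{WL} for a combinatorial treatment of $t\le n/400$. Kupavskii~\cite{Kup} handled $t\le(1-\epsilon)n$, and Saengrungkongka~\cite{Sae} handled $t\le n-n^{5/7+\epsilon}$. Finally, Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} proved Conjecture~\ref{conj} for all large $n$ and all $t$.

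\subsection{Our results}
We give a new proof of the main theorem of~\cite{KKLS}, including its stability part.

\begin{thm}[Keller, Kupavskii, Lifshitz and Sheinfeld]\label{thm:main}
There is $n_0$ such that if $n>n_0$ and $1\le t\le n$, then the largest size of a $t$-intersecting family in $S_n$ equals $\max_r|\m F_{n,t,r}|$.

Moreover, for each $\eta>0$ there is $n_1$ with the following property. If $n>n_1$, $1\le t\le n$, and $\m G\subset S_n$ is a $t$-intersecting family with
\[
|\m G|\ge\left(1-\tfrac1e+\eta\right)\max_r|\m F_{n,t,r}|,
\]
then $\m G$ lies in a double translate of $\m F_{n,t,r}$ for some $0\le r\le\lfloor\frac{n-t}{2}\rfloor$.
\end{thm}

By an example of Ellis~\cite{Ell}, the constant $1-1/e$ cannot be lowered, even for $t=1$.

\subsection{Our techniques}
The proof in~\cite{KKLS} combines an iterative spread approximation lemma with a peeling procedure. It uses them differently in three ranges of $t$, and it relies on~\cite{KLMS} in a fourth range. We need none of these tools. They are replaced by a single statement about families of bounded diameter in a Hamming cube (Lemma~\ref{lem:dec}), whose proof is shorter than a page.

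The usual spread approximation splits a family into pieces, each made of sets that contain a common kernel. For $r>0$, the family $\m F_{n,t,r}$ then has many kernels, and much of the work in~\cite{Kup,Sae,KKLS} goes into bounding their sizes and reassembling them. Our pieces are instead made of sets at a common distance from a \emph{center}, which they need not contain. Almost all of an extremal family now lies around one center, so nothing has to be reassembled.

Several ingredients come from earlier work. Removing spread pieces greedily, and comparing two pieces by means of the spread lemma, is the method of~\cite{KZ}. The trimming that precedes this comparison appears in~\cite{Kup}. The encoding of $\sigma$ by its moving points and their images in~\cite[Section~3]{KKLS} amounts to the symmetric difference of $\sigma$ with the identity; we let the identity be replaced by an arbitrary set, chosen by optimization. Our last counting step (Lemma~\ref{lem:out}) is a condensed form of the computation in~\cite[Section~9]{KKLS}, and we prove it in full. The model for the whole approach is Kleitman's diameter theorem~\cite{Kle}, although we do not use it.

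\subsection{Organization of the paper}
Section~\ref{sec:overview} fixes notation and outlines the argument. Section~\ref{sec:dec} proves the decomposition lemma, and Section~\ref{sec:spheres} counts permutations on spheres. Sections~\ref{sec:small} and~\ref{sec:large} treat small and large values of $n-t$, and Section~\ref{sec:end} combines them.

\section{Overview of the Proof}\label{sec:overview}

\subsection{Notations and basic notions}
Let $X$ be a finite set. The \emph{distance} between $A,B\subset X$ is $|A\sd B|$. The sphere and the ball with center $C\subset X$ and radius $\rho$ are
\[
\m S(C,\rho)=\{A\subset X:|A\sd C|=\rho\},\qquad \m B(C,\rho)=\{A\subset X:|A\sd C|\le\rho\}.
\]
We regard $\sigma\in S_n$ as the subset $\{(i,\sigma(i)):i\in[n]\}$ of $[n]^2$. A \emph{partial permutation} is a subset of $[n]^2$ with at most one element in each row and each column. Whenever we discuss permutations, we write
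\[
d:=n-t,\qquad M:=\max_{0\le r\le d/2}|\m F_{n,t,r}|.
\]

\medskip\noindent\emph{Spreadness.}
A non-empty family $\m P$ of subsets of $X$ is \emph{$R$-spread} if each $Y\subset X$ is contained in at most $R^{-|Y|}|\m P|$ of its members. In that case, a uniformly random $P\in\m P$ satisfies
\begin{equation}\label{eq:mean}
\E|P\cap W|\le |W|/R\qquad\text{for every }W\subset X.
\end{equation}
We use the lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} in its sharpened form~\cite{FKNP,Tao}.

\begin{thm}[The spread lemma]\label{thm:spread}
There is an absolute constant $K\ge12$ with the following property. Let $k\ge2$ and $R\ge K\log_2k$, and let $\m P$ be an $R$-spread family of subsets of $X$, each of size at most $k$. Then a uniformly random subset of $X$ contains a member of $\m P$ with probability at least $3/4$.
\end{thm}

This formulation follows from~\cite[Theorem~4]{KZ} on taking $m=\lceil\log_2(4k)\rceil$ and $\delta=1/(2m)$ there. Applying it to a random set and to its complement, we see that \emph{for any two such families $\m P,\m Q$, there are disjoint sets $P\in\m P$ and $Q\in\m Q$}. This consequence is all we need.

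\subsection{The problem as a diameter problem}
For $\sigma,\tau\in S_n$ we have $|\sigma\sd\tau|=2(n-|\sigma\cap\tau|)$. So $\m G\subset S_n$ is $t$-intersecting exactly when its diameter is at most $2d$. The obvious way to achieve this is to take a ball of radius $d$, and the candidate families are of this form.

\begin{obs}\label{obs:ball}
If $C$ is a partial permutation of size $t+2r$, where $0\le r\le d/2$, then $S_n\cap\m B(C,d)$ is a double translate of $\m F_{n,t,r}$.
\end{obs}

\begin{proof}
Since $|\sigma\sd C|=n+t+2r-2|\sigma\cap C|$, we have $|\sigma\sd C|\le d$ if and only if $|\sigma\cap C|\ge t+r$. Relabeling rows and columns turns $C$ into the identity on $[t+2r]$.
\end{proof}

\subsection{Proof overview}
Given a $t$-intersecting family $\m G$, we repeatedly remove its intersection with a sphere. The sphere is chosen to capture as many of the remaining members as possible, after a penalty of a factor $R$ per unit of radius. The proof rests on three facts.
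\begin{enumerate}
\item All the radii are at most $d$, and the pieces of radius $d$ have the same center. The pieces of radius $d-j$ have nearby centers, so together they are at most $2R^{3j}$ times larger than the largest of them. This holds with $R=O(\log d)$.
\item A sphere of radius $d-j$ that arises in this way holds at most $3(4e/d)^jM$ permutations. Hence for large $d$, all but $o(M)$ members of $\m G$ lie on one sphere $\m S(C,d)$.
\item A permutation outside $\m B(C,d)$ can $t$-intersect at most $(1-1/e+o(1))M$ permutations of that sphere.
\end{enumerate}
When $d$ is bounded, the first fact and a comparison of powers of $n$ are enough.

\section{The Sphere Decomposition Lemma}\label{sec:dec}

In this section we prove the structural lemma behind the argument. It applies to arbitrary families of sets, and its bounds do not depend on the size of the ground set.

\begin{lem}[The sphere decomposition lemma]\label{lem:dec}
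Let $d\ge1$ be an integer and let $R\ge2K\log_2(2d)$. Let $\m G$ be a family of subsets of $X$ with $|A\sd B|\le2d$ for all $A,B\in\m G$. Then $\m G$ can be partitioned into non-empty pieces $\m G_i\subset\m S(C_i,\rho_i)$, $i=1,\ldots,L$, so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each family $\m P_i:=\{A\sd C_i:A\in\m G_i\}$ is $R$-spread.
\item For all $i,h$, we have $|C_i\sd C_h|\le\frac32(2d-\rho_i-\rho_h)$. In particular, $\rho_i\le d$.
\item If $I$ is a non-empty set of indices with $\rho_i=d-j$ for all $i\in I$, then
\[
\sum_{i\in I}|\m G_i|\le2R^{3j}\max_{i\in I}|\m G_i|.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Start with $\m H_1:=\m G$. As long as $\m H_i\ne\emptyset$, choose a center $C_i\subset X$ and an integer $\rho_i\ge0$ that maximize $R^{-\rho_i}|\m H_i\cap\m S(C_i,\rho_i)|$, and put
\[
\m G_i:=\m H_i\cap\m S(C_i,\rho_i),\qquad \m H_{i+1}:=\m H_i\setminus\m G_i.
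\]
The maximum is positive, so the pieces are non-empty and the process ends. By the choice of the sphere,
\begin{equation}\label{eq:max}
|\m H_i\cap\m S(C,\rho)|\le R^{\rho-\rho_i}|\m G_i|\qquad\text{for all $C\subset X$ and all $\rho$}.
\end{equation}

\smallskip\noindent\emph{Proof of (a).}
If $A\in\m G_i$ and $Y\subset A\sd C_i$, then $A\in\m S(C_i\sd Y,\rho_i-|Y|)$. By~\eqref{eq:max}, there are at most $R^{-|Y|}|\m G_i|$ such sets $A$.

\smallskip\noindent\emph{Proof of (b).}
We first check that the sets in $\m P_i$, which have size $\rho_i$, are small enough for the spread lemma. Fix $P'\in\m P_i$. By~\eqref{eq:mean}, some $P\in\m P_i$ has $|P\cap P'|\le\rho_i/2$. As $\m P_i$ has the same diameter as $\m G_i$, this gives $\rho_i\le|P\sd P'|\le2d$.

Now let $W:=C_i\sd C_h$. Discard from $\m P_i$ and from $\m P_h$ all sets with more than $|W|/12$ elements in $W$. Since $R\ge24$, Markov's inequality and~\eqref{eq:mean} show that at least half of each family remains. Both remaining families are therefore $(R/2)$-spread. By Theorem~\ref{thm:spread} with $k=2d$, they contain disjoint sets $P$ and $Q$, respectively. The members $P\sd C_i$ and $Q\sd C_h$ of $\m G$ have symmetric difference $(P\cup Q)\sd W$, so
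\[
2d\ge\rho_i+\rho_h+|W|-2|P\cap W|-2|Q\cap W|\ge\rho_i+\rho_h+\tfrac23|W|.
\]
This is the required inequality, and the case $h=i$ gives $\rho_i\le d$.

\smallskip\noindent\emph{Proof of (c).}
Let $i$ be the smallest index in $I$. For each $h\in I$ we have $\m G_h\subset\m H_i$, and $|C_i\sd C_h|\le3j$ by~(b). Thus $\m G_h\subset\m H_i\cap\m B(C_i,\rho_i+3j)$. Summing~\eqref{eq:max} over the spheres that make up this ball, we get
\[
\sum_{h\in I}|\m G_h|\le\sum_{\rho=0}^{\rho_i+3j}R^{\rho-\rho_i}|\m G_i|\le2R^{3j}|\m G_i|.\qedhere
\]
\end{proof}

\section{Spheres of Permutations and Their Sizes}\label{sec:spheres}

In this section we identify the spheres that Lemma~\ref{lem:dec} produces for a family of permutations, and estimate their sizes. From now on $X=[n]^2$, and $\m S(C,\rho)$ and $\m B(C,\rho)$ denote the sets of \emph{permutations} in the sphere and in the ball.

\begin{obs}\label{obs:center}
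If $\m G\subset S_n$ in Lemma~\ref{lem:dec}, then each $C_i$ is a partial permutation.
\end{obs}

\begin{proof}
Suppose that two elements of $C_i$ share a row or a column. Every permutation misses one of the two. Hence one of them lies in at least half of the sets $\sigma\sd C_i$ with $\sigma\in\m G_i$. This contradicts~(a), as $R>2$.
\end{proof}

For $0\le k\le m$, let $q(m,k)$ be the probability that a uniformly random element of $S_m$ is disjoint from a given partial permutation of size $k$. It is non-increasing in $k$, and $D_m:=m!\,q(m,m)$ is the number of derangements of $[m]$. For $m\ge2$ we have
\begin{equation}\label{eq:q}
q(m,k)\ge q(m,m)\ge\tfrac13\qquad\text{and}\qquad q(m,k)=e^{-k/m}+O(1/m).
\end{equation}
Both estimates follow from the inclusion-exclusion formula
\[
q(m,k)=\sum_{i=0}^{k}\frac{(-1)^i}{i!}\prod_{h=0}^{i-1}\frac{k-h}{m-h}.
\]
For the second, note that the $h$'th factor differs from $k/m$ by at most $h/m$, so the product differs from $(k/m)^i$ by at most $i^2/m$. Also, $(k/m)^i\le i/m$ for $i>k$.

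Let $C$ be a partial permutation of size $n-a$. If $\sigma\in S_n$ misses exactly $v$ elements of $C$, then $|\sigma\sd C|=a+2v$. We say that the sphere $\m S(C,a+2v)$ has \emph{type} $(a,v)$. To specify a permutation $\sigma$ on it, we first choose the $v$-set $T=C\setminus\sigma$. We then match the $a+v$ rows and $a+v$ columns not used by $C\setminus T$, avoiding $T$. So the size of the sphere is
\begin{equation}\label{eq:size}
s(a,v)=f(a,v)\,q(a+v,v),\qquad\text{where}\quad f(a,v):=\binom{n-a}{v}(a+v)!.
\end{equation}
If $a+2v=d$, then $|C|=t+2v$. Thus Observation~\ref{obs:ball} applies to $C$, and
\begin{equation}\label{eq:M}
s(d-2v,v)\le M\qquad\text{for all }0\le v\le d/2.
\end{equation}

\begin{lem}\label{lem:decay}
If $d\ge3$ and $a+2v=d-j$ with $j\ge0$, then $s(a,v)\le3(4e/d)^jM$.
\end{lem}

\begin{proof}
Whenever $\rho:=b+2v<n$, we have $n-b>2v$, and so
\[
\frac{f(b+1,v)}{f(b,v)}=\frac{n-b-v}{n-b}\,(b+v+1)\ge\frac12\cdot\frac{\rho+1}{2}.
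\]
Apply this for $b=a,\ldots,a+j-1$. Since $d!/(d-j)!=j!\binom dj\ge(d/e)^j$, we obtain
\[
s(a,v)\le f(a,v)\le(4e/d)^jf(a+j,v).
\]
Finally, $a+j+v\ge d/2>1$, so \eqref{eq:q}--\eqref{eq:M} give $f(a+j,v)\le3s(a+j,v)\le3M$.
\end{proof}

\section{Finding a Ball that Contains $\m G$, for a Small $n-t$}\label{sec:small}

In this section $d$ is fixed, and asymptotic notation refers to $n\to\infty$.

\begin{prop}\label{prop:small}
Fix $d\ge0$, and let $\m G\subset S_n$ be $(n-d)$-intersecting. If $\m G$ lies in no double translate of a family $\m F_{n,n-d,r}$, then $|\m G|\le(\frac12+o(1))M$.
\end{prop}

\begin{proof}
Distinct permutations disagree on at least two points, and if they disagree on exactly two then their signs are opposite. So for $d\le2$, either $|\m G|\le1$, or $d=2$ and $\m G$ consists of two permutations that agree on $n-2$ points. In both cases $\m G$ lies in a double translate of $\m F_{n,n-d,0}$.

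Let $d\ge3$ and $k:=\lfloor d/2\rfloor$. As $d-k\ge2$, \eqref{eq:q}--\eqref{eq:M} give $M\ge s(d-2k,k)=\Omega(n^k)$. Apply Lemma~\ref{lem:dec} with $R:=\max\{2K\log_2(2d),\,3d+1\}$, which is a constant. By Observation~\ref{obs:center}, each piece lies on a sphere of some type $(a,v)$.

\medskip\noindent\textbf{Step 1: No piece has radius $d$.}
Suppose that $\rho_i=d$, and let $\tau\in\m G$. The triangle inequality gives $|\tau\sd C_i|\le3d<R$. By~\eqref{eq:mean}, there is $\sigma\in\m G_i$ for which $\sigma\sd C_i$ is disjoint from $\tau\sd C_i$. Then
\[
2d\ge|\sigma\sd\tau|=d+|\tau\sd C_i|.
\]
Hence $\m G\subset\m B(C_i,d)$, which is excluded by Observation~\ref{obs:ball} and our assumption.

\medskip\noindent\textbf{Step 2: Counting the other pieces.}
All types now satisfy $a+2v\le d-1$, so $v\le k$. A piece with $v<k$ has size $O(n^{k-1})$ by~\eqref{eq:size}. Using Lemma~\ref{lem:dec}(c) once for each radius, we see that these pieces have total size $O(n^{k-1})=o(M)$.

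A piece with $v=k$ can exist only if $d=2k+1$ and $a=0$. Its radius is then $d-1$ and its center is a full permutation. By Lemma~\ref{lem:dec}(b), any two such centers are at distance at most $3$, so they are equal. These pieces therefore have total size at most $s(0,k)=\binom nkD_k$. On the other hand, exactly $D_k+D_{k+1}$ permutations of $[k+1]$ have no fixed point in $[k]$, and $D_{k+1}=k(D_k+D_{k-1})\ge D_k$. Thus
\[
M\ge s(1,k)=\binom{n-1}{k}(D_k+D_{k+1})\ge(2-o(1))\,s(0,k).
\]
Adding the two contributions gives $|\m G|\le(\frac12+o(1))M$.
\end{proof}

\section{Finding a Ball that Contains $\m G$, for a Large $n-t$}\label{sec:large}

In this section asymptotic notation refers to $d\to\infty$. All estimates are uniform in the remaining parameters, and in particular in $t\ge1$.

\begin{prop}\label{prop:large}
Let $\m G\subset S_n$ be $t$-intersecting. If $\m G$ lies in no double translate of a family $\m F_{n,t,r}$, then $|\m G|\le(1-\frac1e+o(1))M$.
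\end{prop}

The proof uses the following bound on the effect of one permutation outside a ball.

\begin{lem}\label{lem:out}
Let $C$ be a partial permutation of size $t+2r$, where $0\le r\le d/2$, and let $\pi\in S_n\setminus\m B(C,d)$. Then at most $(1-\frac1e+o(1))M$ permutations $\sigma\in\m S(C,d)$ satisfy $|\sigma\cap\pi|\ge t$.
\end{lem}

\begin{proof}
Put $N:=t+2r$ and $m:=d-r\ge d/2$. The sphere $\m S:=\m S(C,d)$ has type $(d-2r,r)$ and size $\binom Nr m!\,q(m,r)$. Write
\[
\lambda:=\frac{M}{|\m S|}\ge1,\qquad x:=\frac rm\in[0,1],\qquad y:=\frac{r^2}{N}.
\]
If $\lambda>2$, then $|\m S|<M/2$ and we are done. So assume that $\lambda\le2$.

\medskip\noindent\textbf{Step 1: Bounding $r$.}
We claim that
\begin{equation}\label{eq:r}
r/N=o(1)\qquad\text{and}\qquad y\le\lambda x+o(1).
\end{equation}
This is trivial for $r=0$. For $r\ge1$, apply~\eqref{eq:M} with $v=r-1$ and use~\eqref{eq:q}:
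\[
\lambda\ge\frac{s(d-2r+2,r-1)}{s(d-2r,r)}=\frac{r(N-r)(m+1)}{N(N-1)}\cdot\frac{q(m+1,r-1)}{q(m,r)}\ge(1-o(1))\frac{rm}{N}\Big(1-\frac rN\Big).
\]
Since $r/N\le1/2$ and $\lambda\le2$, this shows that $rm/N=O(1)$, and so $r/N=O(1/d)$. The same inequality now gives $rm/N\le\lambda+o(1)$. Multiplying by $x$ proves~\eqref{eq:r}.

\medskip\noindent\textbf{Step 2: A formula for the intersection.}
Let $U:=C\setminus\pi$. As $\pi\notin\m B(C,d)$, we have $|U|=r+u$ for some $u\ge1$. Choose $\sigma\in\m S$ uniformly at random, and put $T:=C\setminus\sigma$ and $Z:=|(\sigma\cap\pi)\setminus C|$. Then
\[
|\sigma\cap\pi|=N-|T\cup U|+Z=t-u+|T\cap U|+Z.
\]
So we must show that $p:=\Pr[\,|T\cap U|+Z\ge u\,]$ satisfies $p/\lambda\le1-\frac1e+o(1)$.

The set $T$ is a uniformly random $r$-subset of $C$. Given $T$, consider the $m\times m$ board formed by the rows and columns not used by $C\setminus T$, and let $\pi_T$ be the part of $\pi$ inside it. Then $\sigma\setminus C$ is a uniformly random perfect matching of this board, conditioned to avoid $T$, and $Z$ counts its elements in $\pi_T$.

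\medskip\noindent\textbf{Step 3: Estimating $p$.}

\smallskip\noindent\emph{Case 1: $u\ge10$.}
We have $\E|T\cap U|=r(r+u)/N=y+ur/N$. An unconditioned matching of the board has on average at most one element in $\pi_T$, and we condition on an event of probability at least $1/3$. Hence $\E Z\le3$. By~\eqref{eq:r} we have $y\le2+o(1)$, so Markov's inequality gives
\[
p\le\frac{y+3}{u}+\frac rN\le\frac12+o(1).
\]
This suffices, as $\lambda\ge1$.

\smallskip\noindent\emph{Case 2: $u\le9$.}
We bound from below the probability that $|T\cap U|=Z=0$. First,
\[
\Pr[T\cap U=\emptyset]\ge\Big(1-\frac{r+9}{N-r}\Big)^r=e^{-y}+o(1).
\]
Indeed, this is trivial for $r=0$. For $r\ge1$, \eqref{eq:r} shows that $z:=\frac{r+9}{N-r}$ satisfies $z=o(1)$ and $rz=y+o(1)=O(1)$.

Next, fix $T$ with $T\cap U=\emptyset$. Then $T\subset\pi_T$, so every matching that avoids $\pi_T$ also avoids $T$. By~\eqref{eq:q},
\[
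\Pr[Z=0\mid T]=\frac{q(m,|\pi_T|)}{q(m,r)}\ge\frac{q(m,m)}{q(m,r)}=e^{-1+x}+o(1).
\]
By~\eqref{eq:r}, we have $1-x+y\le1-x+\lambda x+o(1)\le\lambda+o(1)$. Therefore
\[
1-p\ge e^{-(1-x+y)}-o(1)\ge e^{-\lambda}-o(1).
\]
The function $1-e^{-\lambda}$ is concave and vanishes at $0$, so $(1-e^{-\lambda})/\lambda\le1-\frac1e$ for $\lambda\ge1$. Thus $p/\lambda\le1-\frac1e+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Apply Lemma~\ref{lem:dec} with $R:=2K\log_2(2d)$. By Observation~\ref{obs:center} and Lemma~\ref{lem:decay}, a piece of radius $d-j$ has size at most $3(4e/d)^jM$. By Lemma~\ref{lem:dec}(c), the pieces of radius less than $d$ have total size at most
\[
6M\sum_{j\ge1}\Big(\frac{4eR^3}{d}\Big)^j=O\Big(\frac{\log^3d}{d}\Big)M=o(M).
\]
If there are no other pieces, we are done. Otherwise, Lemma~\ref{lem:dec}(b) shows that the pieces of radius $d$ share one center $C$. Their sphere has type $(d-2r,r)$ for some $0\le r\le d/2$, so $C$ is a partial permutation of size $t+2r$. By Observation~\ref{obs:ball} and our assumption, some $\pi\in\m G$ lies outside $\m B(C,d)$. Every member of $\m G$ agrees with $\pi$ on at least $t$ points. Hence Lemma~\ref{lem:out} bounds the total size of the pieces of radius $d$ by $(1-\frac1e+o(1))M$.
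\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:end}

We begin with the stability statement. Fix $\eta>0$, and let $\m G\subset S_n$ be a $t$-intersecting family that lies in no double translate of a family $\m F_{n,t,r}$. By Proposition~\ref{prop:large}, there is $d_0=d_0(\eta)$ such that
\[
|\m G|<\left(1-\tfrac1e+\eta\right)M
\]
whenever $n-t\ge d_0$. Apply Proposition~\ref{prop:small} to each of the finitely many values $d<d_0$. As $\frac12<1-\frac1e$, there is $n_1$ such that the same inequality holds whenever $n-t<d_0$ and $n>n_1$. This proves the stability statement.

For the maximality statement, let $n_0$ be the value of $n_1$ for $\eta=1/4$, and let $n>n_0$. The families $\m F_{n,t,r}$ are $t$-intersecting, so a $t$-intersecting family $\m G$ of maximum size has $|\m G|\ge M$. By the stability statement, $\m G$ lies in a double translate of some $\m F_{n,t,r}$, which has at most $M$ members. Hence $|\m G|=M$, and $\m G$ equals that double translate. \qed

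\end{document}
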